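\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Visibility in Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $M$ of vertices of a graph $G$ is a mutual-visibility set if every two of its vertices are joined by a shortest path with no internal vertex in $M$. The maximum size of such a set is denoted by $\mu(G)$. Axenovich and Liu determined the order of magnitude of $\mu$ for hypercubes and proposed to study it for the Hamming graphs $H(n,q)$ with $n>2$. We prove that there are absolute constants $c,C>0$ such that $\mu(H(n,q))\geq q^{n-1+c}$ whenever $n\geq2$ and $q\geq n^{C}$. The point is that $c$ does not decay with the dimension. The main tool is a subset of $\mathbb{Z}_p^n$, of density at least an absolute constant, on which certain modular relations between coordinate sums hold over the integers.

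We also determine the total mutual-visibility number of $H(n,q)$ up to an absolute constant factor for all $n\geq3$ and $q\geq2$, and asymptotically when $q\to\infty$ and $3\leq n\leq q$.
\end{abstract}

\maketitle

\section{Introduction}
Consider a connected graph $G$ and a set $M\subseteq V(G)$. Two vertices are called \textit{$M$-visible} if some shortest path between them has all of its internal vertices outside $M$.

\begin{definition}
A set $M\subseteq V(G)$ is a mutual-visibility set if its vertices are pairwise $M$-visible. The mutual-visibility number $\mu(G)$ is the maximum size of such a set.
\end{definition}

This parameter is due to Di Stefano \cite{DS}, and much of the work on it concerns product graphs. The \textit{Hamming graph} $H(n,q)$ has as vertices the words of length $n$ over an alphabet of size $q$, two words being adjacent if they differ in exactly one coordinate. A \textit{line}, respectively a \textit{plane}, is a set of words obtained by fixing all coordinates but one, respectively all but two.

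Two boundary cases are understood up to constant factors. For $q=2$, Axenovich and Liu \cite{AL} proved that the hypercube has a mutual-visibility set of density greater than $0.186$ in every dimension, using the daisy-free families of Ellis, Ivan, and Leader \cite{EIL}. For $n=2$, Cicerone, Di Stefano, and Klav\v{z}ar \cite{CDK} showed that $\mu(H(2,q))$ is the maximum number of edges in a $C_4$-free subgraph of $K_{q,q}$. This number has order $q^{3/2}$ and is at most $2q^{3/2}$, see \cite{KST}. A shortest path between two vertices of a plane stays in that plane, so a partition into parallel planes gives
\begin{equation}\label{upper}
\mu(H(n,q))\leq 2q^{n-1/2}\qquad\text{for all }n\geq2.
\end{equation}
The case $n>2$ was put forward as an open problem in \cite{AL}.

A natural benchmark is $q^{n-1}$, that is, one vertex per line. In dimension two it can be exceeded by a power of $q$. Our main result says that it can be exceeded by the same fixed power of $q$ in all dimensions.

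\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that $\mu(H(n,q))\geq q^{n-1+c}$ for all $n\geq2$ and $q\geq n^C$.
\end{theorem}

Theorem \ref{main} does not determine the exponent: the value of $c$ given by the proof is very small, whereas \eqref{upper} allows $c$ to be as large as $1/2$.

The main obstruction to visibility is the following configuration. Let $u,v$ be vertices and let $K$ be the set of coordinates where they differ. For $A\subseteq K$, let $u^A$ be the word that agrees with $v$ on $A$ and with $u$ elsewhere, and write $u^i=u^{\{i\}}$. The shortest $u,v$-paths correspond, via $A\mapsto u^A$, to the maximal chains of subsets of $K$. We call the ordered pair $(u,v)$ a \textit{claw} in $M$ if $|K|\geq2$ and $M$ contains $u$, $v$, and $u^i$ for every $i\in K$. Every mutual-visibility set is claw-free.

In a random set with $L$ vertices per line on average, a vertex starts about $L^{n+1}/q$ claws with $|K|=n$. For this reason the plain deletion method stops at $L\approx q^{1/(n+1)}$. We deduce Theorem \ref{main} from a construction of much denser claw-free sets (see Section \ref{construction}) and from the next theorem, which removes all the other obstructions. If the alphabet is an abelian group, we write $\sigma(x)=x_1+\dots+x_n$.

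\begin{theorem}\label{transfer}
Let $p$ be a prime, let $q=p^m$, and identify the alphabet of $H(n,q)$ with $\mathbb{F}_p^m$. Let $S\subseteq\mathbb{F}_p^m$ satisfy
\begin{equation}\label{hyp}
|S|\geq\max\left\{(2^{p+3}n^2)^{12},\ q^{36/\sqrt p}\right\}.
\end{equation}
Then every claw-free set $M$ with $\sigma(M)\subseteq S$ contains a mutual-visibility set of size at least $\frac12|S|^{-5/6}|M|$.
\end{theorem}

As in \cite{AL}, let $\chi_\mu(G)$ be the least number of mutual-visibility sets that partition $V(G)$. Theorem \ref{main} has the following consequence for this parameter.

\begin{corollary}\label{color}
There are absolute constants $c',C'>0$ such that $\frac12 q^{1/2}\leq\chi_\mu(H(n,q))\leq q^{1-c'}$ for all $n\geq2$ and $q\geq n^{C'}$.
\end{corollary}

Our last result concerns a stronger requirement, due to Cicerone, Di Stefano, Klav\v{z}ar, and Yero \cite{CDKY}.

\begin{definition}
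A set $M\subseteq V(G)$ is a total mutual-visibility set if all vertices of $G$ are pairwise $M$-visible. The total mutual-visibility number $\mu_t(G)$ is the maximum size of such a set.
\end{definition}

Bujt\'as, Klav\v{z}ar, and Tian \cite{BKT} determined $\mu_t(H(3,q))$. They also proved the lower bound $\mu_t(H(n,q))\geq q^{n-2}/(n^2-n)$ and showed that $q^{n-2}$ is the correct order for fixed $n$. Axenovich and Liu \cite{AL} found the order of magnitude for $q=2$ and suggested that probabilistic and coding methods might improve the lower bound for larger alphabets. We confirm this.

\begin{theorem}\label{total}
For all $n\geq3$ and $q\geq2$,
\begin{equation*}
\frac{q^{n-1}}{4\max\{n,q\}}\leq\mu_t(H(n,q))\leq\frac{3q^{n-1}}{\max\{n,q\}}.
\end{equation*}
Moreover, as $q\to\infty$ we have $\mu_t(H(n,q))=\left(\frac{n}{n-2}+o(1)\right)q^{n-2}$, uniformly for $3\leq n\leq q$.
\end{theorem}

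Section \ref{construction} contains the construction of claw-free sets, including the key lemma. Theorems \ref{transfer} and \ref{main} are proved in Sections \ref{prooftransfer} and \ref{proofmain}. We prove Corollary \ref{color} in Section \ref{coloring} and Theorem \ref{total} in Section \ref{totalsection}. Open problems are collected in Section \ref{conclusion}.

\section{Mutual-visibility in $H(n,q)$}
If the alphabet is an abelian group, then any two vertices $u,v$ satisfy
\begin{equation}\label{modular}
\sigma(v)-\sigma(u)=\sum_{i\in K}\left(\sigma(u^i)-\sigma(u)\right).
\end{equation}
We would therefore like to restrict $\sigma$ to a set in which this equation has no nontrivial solution. Over the integers this can be done for all values of $|K|$ at once by a convexity argument in the spirit of Behrend \cite{Be} and Ruzsa \cite{Ru}. The usual way to transfer such an argument to a finite group is to leave room for carries, which makes the modulus grow with $n$ and the exponent decay. We keep the modulus fixed and instead pass to a subset of the vertices on which no carries occur.

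\subsection{Construction of a claw-free set}\label{construction}
For $a\in\mathbb{Z}_p$, let $\overline a\in\{0,\dots,p-1\}$ be its integer representative. For $x\in\mathbb{Z}_p^n$, put $w(x)=\overline{\sigma(x)}$. The proof of the next lemma adapts clustering by randomly shifted distances, a technique from graph decomposition due to Linial and Saks \cite{LS} and to Miller, Peng, and Xu \cite{MPX}.

\begin{lemma}\label{carry}
For all integers $p\geq2$ and $n\geq1$ there is a random set $X\subseteq\mathbb{Z}_p^n$ such that $\Pr(x\in X)\geq2^{-8}$ for every $x\in\mathbb{Z}_p^n$, and every claw $(u,v)$ in $X$ satisfies the integer identity
\begin{equation}\label{integer}
w(v)-w(u)=\sum_{i\in K}\left(w(u^i)-w(u)\right).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{carry}]
For $y\in\mathbb{Z}_p^n$ let $\|y\|=\overline{y_1}+\dots+\overline{y_n}$, and for $r\in\mathbb{Z}_p$ let
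\begin{equation*}
W_r=\sum_{y:\ \sigma(y)=r}2^{-\|y\|/p}.
\end{equation*}
Adding a fixed element to the first coordinate changes $\|y\|$ by less than $p$. Hence $W_r\leq2W_{r'}$ for all $r,r'$, and we may fix $\lambda>0$ with $1/8\leq\lambda W_r\leq1/4$ for every $r$.

Consider all pairs $(z,j)$, where $z\in\mathbb{Z}_p^n$, $\sigma(z)=0$, and $j\leq1$ is an integer. Independently for each pair, place at $(z,j)$ a Poisson number of \textit{centers} with mean $\lambda2^j$. The total number of centers is almost surely finite. For a center $\zeta$ placed at $(z,j)$ and a vertex $x$, define
\begin{equation*}
d(\zeta,x)=\|x-z\|+jp.
\end{equation*}
Note that $d(\zeta,x)\equiv w(x)\pmod p$. Let $X^+$ be the set of vertices $x$ such that exactly one center $\zeta$ satisfies $d(\zeta,x)\leq w(x)+p$, and this center has $d(\zeta,x)=w(x)$. We call it \textit{the center of $x$}.

\medskip
\textit{Claim 1.} Every vertex $x$ belongs to $X^+$ with probability at least $1/16$.

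Fix an integer $h\leq1$. For each $z$ with $\sigma(z)=0$ there is a unique integer $j$ such that $\|x-z\|+jp=w(x)+hp$. Since $\|x-z\|\geq w(x)$, we have $j\leq h\leq1$. Summing $\lambda2^j$ over $z$, we see that the number of centers with $d(\zeta,x)=w(x)+hp$ is Poisson with mean $2^h\beta$, where
\begin{equation*}
\beta=\lambda\,2^{w(x)/p}\,W_{\sigma(x)}\in[1/8,1/2].
\end{equation*}
These numbers are independent for different $h$, and their means add up to $4\beta$. Therefore
\begin{equation*}
\Pr(x\in X^+)=\beta e^{-4\beta}\geq\min\left\{e^{-1/2}/8,\ e^{-2}/2\right\}>1/16.
\end{equation*}

\medskip
\textit{Claim 2.} Adjacent vertices $x,x'\in X^+$ have the same center.

Let $\zeta$ be the center of $x'$. Then $d(\zeta,x)<w(x')+p<2p$. As $d(\zeta,x)\equiv w(x)\pmod p$, it follows that $d(\zeta,x)\leq w(x)+p$. Thus $\zeta$ is also the center of $x$.

\medskip
Now let $(u,v)$ be a claw in $X^+$ and let $\zeta$ be the center of $u$. By Claim 2, $\zeta$ is the center of every $u^i$. The function $d(\zeta,\cdot)$ is a constant plus a sum of functions of single coordinates, so
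\begin{equation*}
d(\zeta,v)=w(u)+\sum_{i\in K}\left(w(u^i)-w(u)\right).
\end{equation*}
The center of $v$ may be different from $\zeta$, but $v\in X^+$ implies $d(\zeta,v)\geq w(v)$ in any case. Hence \eqref{integer} holds with ``$\leq$'' for every claw in $X^+$.

The map $\tau(x)=(-1-x_1,-x_2,\dots,-x_n)$ is an involutive automorphism of the Hamming graph and satisfies $w(\tau(x))=p-1-w(x)$. Let $X^-$ be the image under $\tau$ of an independent copy of $X^+$. Then \eqref{integer} holds with ``$\geq$'' for every claw in $X^-$. By Claim 1, the set $X=X^+\cap X^-$ has both required properties.
\end{proof}

We call a set $S\subseteq\mathbb{Z}^m$ \textit{admissible} if for every $k\geq2$ the equation
\begin{equation}\label{relation}
s-s_0=\sum_{i=1}^k(s_i-s_0)
\end{equation}
has no solution with $s,s_0,\dots,s_k\in S$ and $s_i\neq s_0$ for all $i\in\{1,\dots,k\}$. Other coincidences among these elements are allowed.

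\begin{lemma}\label{admissible}
There is a prime $p>16$ such that, for every $\ell\in\mathbb{N}$, the set $\{0,\dots,p-1\}^{2\ell}$ has an admissible subset of size at least $2^{99\ell}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{admissible}]
Let $b=2^{200}$, $g=4b^2+1$, and $N=2g^{b+1}$. Put $a_j=jN+g^j$ for $1\leq j\leq b$, and let
\begin{equation*}
T=\{(a_j,a_j^2):\ 1\leq j\leq b\}.
\end{equation*}
We first show that $T$ is admissible. Suppose that the points with indices $j,j_0,\dots,j_k$ solve \eqref{relation}, where $k\geq2$ and $j_i\neq j_0$ for all $i\geq1$. Subtracting $2a_{j_0}$ times the first coordinate of \eqref{relation} from the second gives
\begin{equation*}
(a_j-a_{j_0})^2=\sum_{i=1}^k(a_{j_i}-a_{j_0})^2.
\end{equation*}
The left side is at most $(bN)^2$ and each summand is at least $(N/2)^2$, so $k\leq4b^2<g$. Reducing the first coordinate of \eqref{relation} modulo $N$, we obtain
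\begin{equation*}
g^j+(k-1)g^{j_0}\equiv g^{j_1}+\dots+g^{j_k}\pmod N.
\end{equation*}
Both sides are positive and less than $N$, so they are equal. Each is a sum of fewer than $g$ powers of $g$. In base $g$, the digit in position $j_0$ is therefore nonzero on the left and zero on the right, a contradiction.

Every word in $T^\ell$ is within Hamming distance $\ell/2$ of at most $2^\ell b^{\ell/2}$ words. The greedy argument of Gilbert and Varshamov thus yields a set $S\subseteq T^\ell$ with $|S|\geq b^{\ell/2}/2^\ell=2^{99\ell}$ in which any two words differ in more than $\ell/2$ positions. Suppose that \eqref{relation} has a forbidden solution in $S$. There is a position in which both $s_1$ and $s_2$ differ from $s_0$. Restricting to this position and omitting the zero summands, we get a forbidden solution in $T$. Hence $S$ is admissible, and any prime $p>a_b^2$ will do.
\end{proof}

From now on we identify $\{0,\dots,p-1\}^m$ with $\mathbb{F}_p^m$. Admissibility always refers to equations over the integers.

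\begin{lemma}\label{clawfree}
Let $p$ be a prime, let $q=p^m$, and let $S\subseteq\{0,\dots,p-1\}^m$ be admissible. For every $n$ there is a claw-free set $M\subseteq(\mathbb{F}_p^m)^n$ with $\sigma(M)\subseteq S$ and $|M|\geq2^{-8m}|S|q^{n-1}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{clawfree}]
For a vertex $x$ and $1\leq r\leq m$, let $\pi_r(x)\in\mathbb{F}_p^n$ be the word formed by the $r$-th components of $x_1,\dots,x_n$. Take independent copies $X_1,\dots,X_m$ of the random set from Lemma \ref{carry} and define
\begin{equation*}
M=\{x:\ \sigma(x)\in S\text{ and }\pi_r(x)\in X_r\text{ for all }r\}.
\end{equation*}
The expected size of $M$ is at least $2^{-8m}|S|q^{n-1}$, so it is enough to show that $M$ is always claw-free.

Suppose that $(u,v)$ is a claw in $M$. We assert that for every $r$,
\begin{equation*}
w(\pi_r(v))-w(\pi_r(u))=\sum_{i\in K}\left(w(\pi_r(u^i))-w(\pi_r(u))\right).
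\end{equation*}
Only the coordinates $i$ in which $\pi_r(u)$ and $\pi_r(v)$ differ contribute to the sum. If there is at most one such coordinate, the identity is trivial. Otherwise $(\pi_r(u),\pi_r(v))$ is a claw in $X_r$, and the identity is \eqref{integer}. Consequently, \eqref{modular} holds in $\mathbb{Z}^m$. Since $|K|\geq2$ and $\sigma(u^i)\neq\sigma(u)$ for all $i\in K$, this contradicts the admissibility of $S$.
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}\label{prooftransfer}
We thin out $M$ at random. In the absence of claws, a blocked pair at distance $k$ involves at least $3k/2$ vertices besides its first endpoint, while the condition $\sigma(M)\subseteq S$ leaves only about $|S|^k$ choices for its second endpoint.

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $L=|S|$ and $\rho=L^{-5/6}$. Form $R\subseteq M$ by keeping each vertex independently with probability $\rho$. Call $u\in R$ \textit{bad} if there is $v\in R$ such that $u$ and $v$ are not $R$-visible. The vertices of $R$ that are not bad form a mutual-visibility set. It therefore suffices to show that a fixed $u\in M$ is bad with probability at most $1/2$, conditioned on $u\in R$.

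Suppose that $v$ witnesses that $u$ is bad. Let $K$ be the set of coordinates where $u$ and $v$ differ, let $k=|K|\geq2$, and put
\begin{equation*}
I=\{i\in K:\ u^i\notin R\},\qquad J=\{j\in K:\ u^{K\setminus\{j\}}\notin R\}.
\end{equation*}
Neither $(u,v)$ nor $(v,u)$ is a claw, so $I$ and $J$ are nonempty. This rules out $k=2$. If $k=3$, then $I$ and $J$ are the same singleton, since for distinct $i\in I$ and $j\in J$ the path $u,u^i,u^{K\setminus\{j\}},v$ would have no internal vertex in $R$. We call $(K,I,J)$ the \textit{type} of the witness $v$.

Fix a type that can occur. A set $A\subseteq K$ is \textit{inner} if $2\leq|A|\leq k-2$. A maximal chain is \textit{eligible} if the first element it adds is in $I$ and the last is in $J$. Let $\kappa$ be the least size of a family of inner sets that meets every eligible chain. If $I$ and $J$ are the same singleton, then there is no eligible chain and $\kappa=0$. Otherwise $k\geq4$, so every chain has an inner set. Define
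\begin{equation*}
t=1+(k-|I|)+(k-|J|)+\kappa\qquad\text{and}\qquad h=|I\cap J|.
\end{equation*}

\medskip
\textit{Claim 1.} We have $t\geq3k/2$ and $h\leq2\sqrt t$.

If $I$ and $J$ are the same singleton, then $t=2k-1$ and $h=1$. Otherwise choose distinct $i\in I$ and $j\in J$. Consider the chains that add $i$ first, add $j$ last, and add the other elements according to one of the $k-2$ cyclic shifts of a fixed ordering. No two of them share an inner set, so $\kappa\geq k-2$.

A uniformly random maximal chain contains a given inner set with probability at most $1/\binom k2$. It is eligible with probability at least $(|I|+|J|-k)/k$, and also with probability at least $\binom h2/\binom k2$. Hence
\begin{equation*}
|I|+|J|-k\leq\frac{2\kappa}{k-1}\qquad\text{and}\qquad\binom h2\leq\kappa.
\end{equation*}
The second inequality implies $h\leq2\sqrt t$. The first gives
\begin{equation*}
t\geq1+k+\kappa\cdot\frac{k-3}{k-1}\geq1+k+\frac{(k-2)(k-3)}{k-1}>2k-3.
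\end{equation*}
So $t\geq2k-2\geq3k/2$, as $k\geq4$.

\medskip
\textit{Claim 2.} A given vertex $v$ is a witness of type $(K,I,J)$ with probability at most $(n\rho)^t$.

There are $\kappa$ eligible chains no two of which share an inner set. For $\kappa>0$ this follows from Menger's theorem in the directed graph on the inner sets whose arcs add one element. The sources are the $2$-sets meeting $I$, and the sinks are the $(k-2)$-sets whose complement in $K$ meets $J$. The source--sink paths are exactly the inner parts of eligible chains.

If $v$ is a witness of this type, then $R$ contains $v$, the vertices $u^i$ with $i\in K\setminus I$, and the vertices $u^{K\setminus\{j\}}$ with $j\in K\setminus J$. In addition, each of the $\kappa$ chains has an inner set $A$ with $u^A\in R$. These conditions concern disjoint sets of vertices, none of which contains $u$. They all hold with probability at most $\rho^{t-\kappa}(k\rho)^\kappa\leq(n\rho)^t$.

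\medskip
\textit{Claim 3.} At most $(2^pL^{3/4})^t$ vertices $v$ can be witnesses of type $(K,I,J)$.

Write $y_i=v_i-u_i$ for $i\in K$, so that $\sigma(u^A)=\sigma(u)+\sum_{i\in A}y_i$.

Suppose first that $k\geq p$. There are at most $L$ choices for $\sigma(v)$. Given this value, there are at most $L$ choices for each $y_i$ with $i\notin I\cap J$, because $\sigma(u)+y_i\in S$ if $i\notin I$, and $\sigma(v)-y_i\in S$ if $i\notin J$. By \eqref{hyp} we have $q\leq L^{\sqrt p/36}$. Using Claim 1 and $t\geq k\geq p$, we bound the number of choices for $v$ by
\begin{equation*}
L^{k-h+1}q^h\leq L^kq^{h+1}\leq L^{2t/3}q^{3\sqrt t}\leq L^{2t/3+\sqrt{pt}/12}\leq L^{3t/4}.
\end{equation*}

Suppose now that $k<p$, and let $\mathcal{A}=\{A\subseteq K:\ u^A\in M\}$. This family contains $K$, and it contains a nonempty proper subset of $K$ from every maximal chain. We show that its indicator vectors span $\mathbb{F}_p^K$.

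If they do not, there is a nonzero $\varphi\in\mathbb{F}_p^K$ with $\sum_{i\in A}\varphi_i=0$ for all $A\in\mathcal{A}$. In particular, the entries of $\varphi$ add up to zero, so at least two of them are nonzero. Order the support of $\varphi$ as follows. Begin with any element. As long as $\varphi$ takes two different values on the unused part of the support, choose the next element so that the partial sum remains nonzero. Eventually $\varphi$ takes a single value $a\neq0$ on the $r$ unused elements, where $1\leq r<p$. From then on the partial sums are $-ra,\dots,-a,0$, and only the last one vanishes. Finally, insert all elements of $K$ outside the support directly after the first element. The resulting maximal chain has no nonempty proper member in $\mathcal{A}$, a contradiction.

Thus $\mathcal{A}$ contains $k$ sets whose indicator vectors form a basis. These sets $A$, together with the values $\sigma(u^A)\in S$, determine all $y_i$. So there are at most $2^{k^2}L^k\leq2^{pt}L^{3t/4}$ choices for $v$, which proves Claim 3.

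\medskip
By Claims 2 and 3 and by \eqref{hyp}, a witness of the given type exists with probability at most
\begin{equation*}
\left(2^pnL^{-1/12}\right)^t\leq(8n)^{-t}\leq(8n)^{-k}.
\end{equation*}
There are at most $(4n)^k$ types with $|K|=k$. Hence $u$ is bad with probability at most $\sum_{k\geq3}2^{-k}=1/4$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
\begin{proof}[Proof of Theorem \ref{main}]
Let $p$ be the prime from Lemma \ref{admissible} and set $c=1/(8\log_2p)$. Let $\ell$ be the least integer with $q_0:=p^{2\ell}\geq q$. Then $q_0\leq p^2q$ and $2^{\ell/2}=q_0^{2c}\geq q^{2c}$. If $C$ is a sufficiently large absolute constant, the assumptions $n\geq2$ and $q\geq n^C$ imply
\begin{equation*}
2^{99\ell}\geq(2^{p+3}n^2)^{12}\qquad\text{and}\qquad q^c\geq2p^2.
\end{equation*}
Take an admissible set $S\subseteq\{0,\dots,p-1\}^{2\ell}$ with $|S|\geq2^{99\ell}$. Since $\log_2p\leq\sqrt p$, we have $q_0^{36/\sqrt p}\leq2^{72\ell}\leq|S|$. Thus \eqref{hyp} holds for $q_0$. Lemma \ref{clawfree} and Theorem \ref{transfer} with $m=2\ell$ give a mutual-visibility set in $H(n,q_0)$ of density at least
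\begin{equation*}
\frac{2^{-16\ell}|S|^{1/6}}{2q_0}\geq\frac{2^{\ell/2}}{2q_0}\geq\frac{q^{2c}}{2p^2q}\geq q^{c-1}.
\end{equation*}
Choose $q$ of the $q_0$ symbols at random, independently in each coordinate. The words using only the chosen symbols induce a copy of $H(n,q)$ that contains all shortest paths between its vertices. Our set restricts to a mutual-visibility set of this copy, and the expected density is unchanged.
\end{proof}

\section{Mutual-visibility coloring of $H(n,q)$}\label{coloring}
\begin{proof}[Proof of Corollary \ref{color}]
The lower bound follows from \eqref{upper}. For the upper bound, take the alphabet $\mathbb{Z}_q$ and let $M$ be a mutual-visibility set of density at least $q^{c-1}$. If we choose $N$ independent random translates of $M$, the expected number of uncovered vertices is at most $q^n\exp(-Nq^{c-1})$. This is less than $1$ for $N=\lfloor q^{1-c}n\ln q\rfloor+1$. Translates and subsets of mutual-visibility sets are again mutual-visibility sets, so $\chi_\mu(H(n,q))\leq N$. Finally, $N\leq q^{1-c/2}$ when $q\geq n^{C'}$ and $C'$ is large enough.
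\end{proof}

\section{Total mutual-visibility in $H(n,q)$}\label{totalsection}
We use a characterization by Bujt\'as, Klav\v{z}ar, and Tian, whose short proof is recalled in the appendix.

\begin{lemma}[\cite{BKT}]\label{distance}
A set $M$ is a total mutual-visibility set in $H(n,q)$ if and only if no two of its vertices are at distance exactly $2$.
\end{lemma}

We also need the theorem of Frankl and R\"odl \cite{FR} on almost perfect matchings, in the form due to Pippenger, see \cite{PS}.

\begin{lemma}\label{nibble}
For every $r\in\mathbb{N}$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If an $r$-uniform hypergraph is $D$-regular with $D\geq1/\delta$, and any two vertices lie in at most $\delta D$ common edges, then it has a matching that covers all but an $\varepsilon$-fraction of the vertices.
\end{lemma}

\subsection{Proof of Theorem \ref{total}}
\begin{proof}[Proof of Theorem \ref{total}]
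Call a nonempty subset of a line a \textit{segment}. A segment of size $a$ meets exactly $a\binom{n-1}2+n-1$ of the $\binom n2q^{n-2}$ planes: $n-1$ planes contain its line, and each of its vertices lies in $\binom{n-1}2$ further planes.

For the upper bounds, let $M$ be a total mutual-visibility set. By Lemma \ref{distance}, every component of the subgraph induced by $M$ is a clique, hence a segment, and different components are at distance at least $3$. No plane meets two components. Therefore
\begin{equation}\label{planes}
|M|\leq\frac{\binom n2q^{n-2}}{\binom{n-1}2}=\frac n{n-2}\,q^{n-2}\leq3q^{n-2}.
\end{equation}
Next, fix a line containing each component. Every vertex of $M$ has $(n-1)(q-1)$ neighbors outside the line of its component, and these sets of neighbors are pairwise disjoint. Hence $|M|\leq q^n/((n-1)(q-1))\leq3q^{n-1}/n$.

\medskip
For the lower bounds, take the alphabet $\{0,\dots,q-1\}$. The first two constructions are standard checksum codes.

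\medskip\noindent
\textbf{Case 1:} $n$ and $q$ are arbitrary.\\
Choose a prime $P$ with $\max\{n,q\}\leq P\leq2\max\{n,q\}$. Classify the words $x$ according to $\sum_ix_i$ modulo $2q$ and $\sum_iix_i$ modulo $P$. Suppose that two words in the same class differ exactly in coordinates $i$ and $j$, by integers $y_i$ and $y_j$. Since $|y_i+y_j|<2q$, we have $y_j=-y_i$. Then $P$ divides $(i-j)y_i$, which is impossible. By Lemma \ref{distance}, the largest class shows that $\mu_t(H(n,q))\geq q^n/(2qP)\geq q^{n-1}/(4\max\{n,q\})$.

\medskip\noindent
\textbf{Case 2:} $n\leq q$ and $q\to\infty$.\\
Choose a prime $P\geq q$ with $P=(1+o(1))q$, and take both sums from Case 1 modulo $P$. Again no class contains two words at distance $2$. Thus $\mu_t(H(n,q))\geq q^n/P^2=(1-o(1))q^{n-2}$, uniformly in $n$.

\medskip\noindent
\textbf{Case 3:} $n$ is fixed and $q\to\infty$.\\
Fix $a\geq2$. Consider the hypergraph whose vertices are the planes and which has, for each segment of size $a$, an edge consisting of the planes that meet this segment. It is uniform, and by symmetry it is regular. There are $nq^{n-1}\binom qa$ segments, so the degree is $\Theta(q^{a+1})$.

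A segment is specified by its direction and by $n-1+a$ symbols. Suppose that it meets two given distinct planes. Up to a bounded number of choices, this prescribes at least $n-1$ of the symbols. Indeed, if the planes fix different sets of coordinates, then together they fix at least $n-1$ coordinates. If they fix the same $n-2$ coordinates, then they must differ in the direction of the segment, and they prescribe two symbols in that coordinate. Hence all codegrees are $O(q^a)$.

By Lemma \ref{nibble}, there is a family of segments of size $a$ such that each plane meets at most one of them and almost all planes meet one. Two words at distance $2$ lie in a common plane and not in a common line, so the union of these segments contains no such pair. This union has size
\begin{equation*}
(1-o(1))\,\frac{a\binom n2q^{n-2}}{a\binom{n-1}2+n-1}.
\end{equation*}
Since $a$ is arbitrary, $\mu_t(H(n,q))\geq\left(\frac n{n-2}-o(1)\right)q^{n-2}$.

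\medskip
Given $\varepsilon>0$, apply Case 2 when $n/(n-2)\leq1+\varepsilon$, and Case 3 for the finitely many other values of $n$. Together with \eqref{planes}, this proves the uniform asymptotic formula.
\end{proof}

\section{Concluding remarks}\label{conclusion}
For $n\geq2$, let
\begin{equation*}
c_n=\liminf_{q\to\infty}\ \log_q\mu(H(n,q))-(n-1).
\end{equation*}
Fixing one coordinate shows that this sequence is non-increasing, and $c_2=1/2$. By Theorem \ref{main} its limit is positive. Our lower bound on the limit is smaller than $2^{-200}$, and we made no attempt to optimize it. We do not know the value of $c_3$, or whether $c_n<1/2$ for some $n$.

The claw-free sets of Lemma \ref{clawfree} exist in all dimensions with no loss of density. The assumption $q\geq n^C$ comes from the random thinning in Theorem \ref{transfer}, and because of it our result does not improve the known bounds for hypercubes. It would be interesting to know what happens when $n$ is much larger than $q$. Is $\lim_{n\to\infty}\mu(H(n,q))/q^{n-1}$ an unbounded function of $q$?

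\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{distance}]
Suppose that $x,y\in M$ are at distance $2$. Their two common neighbors are at distance $2$, and each shortest path between these neighbors passes through $x$ or $y$. So $M$ is not a total mutual-visibility set.

Conversely, suppose that $M$ has no pair at distance $2$, and let $u,v$ be any vertices at distance at least $2$. For distinct $i,j\in K$, the vertices $u^i$ and $u^j$ are at distance $2$, so one of them is outside $M$. Move to that vertex and repeat until a neighbor of $v$ is reached. This gives a shortest $u,v$-path with no internal vertex in $M$.
\end{proof}

\end{document}
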